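\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{conj}[defn]{Conjecture}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\FF{\mathcal{F}}
\def\HH{\mathcal{H}}
\def\Ap{\mathrm{Ap}}

\begin{document}

\title{A Linear Lower Bound for the Eliahou Number in Every Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Eliahou number of a numerical semigroup of fixed depth is bounded below by a linear function of the embedding dimension. This order of growth is optimal in every depth at least four. Moreover, a near-miss in Wilf's conjecture has embedding dimension at least a fraction of its multiplicity that depends only on the depth.
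\end{abstract}

\maketitle

\section{Introduction}

Herbert Wilf asked in \cite{Wil78} whether every numerical semigroup $S$ satisfies $en \geq c$. Here $e$ is the number of minimal generators, $c$ is the conductor and $n$ is the number of elements below $c$. Zhai proved an approximate version in \cite{Zha11}, and Sammartano settled the case where $e$ is at least half of the multiplicity $m$ in \cite{Sam12}. Svoray recently showed in \cite{Svo26} that there are at most finitely many counterexamples.

In \cite{Eli18} Eliahou introduced a number $E(S) \leq en - c$. He proved that it is non-negative if the depth $q = \lceil c/m \rceil$ is at most $3$. In larger depth it can be negative, and $S$ is then called a \emph{near-miss}. This raised the problem of understanding which semigroups are near-misses and how negative their Eliahou number can be. Delgado showed in \cite{Del18} that every integer is an Eliahou number. Eliahou and Fromentin found arbitrarily negative values in depth $4$ in \cite{EF19}. They conjectured a lower bound for this depth that is cubic in the number of generators below $c$, and this was recently proved in \cite{Cub26}.

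We determine the order of magnitude of the best lower bound in terms of $e$ in every depth. Let $r \leq e$ be the number of minimal generators that are at least $c$. We show that all but finitely many numerical semigroups of a given depth $q$ satisfy
\[
E(S) \geq \frac{m}{50} - (2q+7)r.
\]
Hence $E(S) \geq -C_q e$ for a constant $C_q$. This is optimal up to the constant for every $q \geq 4$. It also follows that a near-miss of depth $q$ has $e \geq \kappa_q m$ for a constant $\kappa_q > 0$. These statements come from Theorem \ref{thm:main}, which puts no restriction on the depth.

The obstacle is a rounding loss, which arises when small generators are used too often in one part of the interval $[c, c+m)$. The main step, Proposition \ref{prop:small}, uses Pl\"unnecke's inequality to exclude this. Roughly speaking, the factorizations that occur at the beginning of this interval bound almost all others from below, term by term.

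Our bounds are asymptotic. They neither classify the near-misses nor settle the remaining cases of Wilf's conjecture.

\section{Preliminaries}

We first fix notation. A \emph{numerical semigroup} is a submonoid $S$ of $\N$ with finite complement. We always assume $S \neq \N$. Its \emph{multiplicity} $m$ is its least positive element, its \emph{conductor} $c$ is the least integer with $c + \N \subset S$, and its \emph{depth} is $q = \lceil c/m \rceil$. We write $L = S \cap [0,c)$ and $n = |L|$. Among the $e$ minimal generators of $S$, let $k$ be the number of those below $c$. The other $r = e - k$ lie in $[c, c+m)$.

\begin{conj}[\cite{Wil78}]
Every numerical semigroup satisfies $en \geq c$.
\end{conj}

\begin{defn}[\cite{Eli18}]
The \emph{Eliahou number} of $S$ is
\[
E(S) = kn - q(m-r) + (qm - c) = kn - c + qr.
\]
\end{defn}

We have $en - c = E(S) + r(n-q) \geq E(S)$, because $L$ contains $q$ multiples of $m$.

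Assume from now on that $k \geq 2$. Let $A$ be the set of minimal generators in the interval $(m, c)$ and let $d = |A| = k-1$. The \emph{Ap\'ery set} $\Ap = \{w \in S : w - m \notin S\}$ contains exactly one element of each class modulo $m$, and it is contained in $[0, c+m)$. We define
\[
U = \Ap \cap L, \qquad F(w) = \left\lceil \frac{c-w}{m} \right\rceil \quad \text{for } w \in \Ap.
\]
Then $F(w)$ is the number of elements of $L$ congruent to $w$. In particular, $n = \sum_{u \in U} F(u)$, and $L$ and $U$ have the same image in $\Z/m\Z$.

Let $\Lambda$ be obtained from $\Ap$ by removing the $r$ minimal generators that are at least $c$. Every $w \in \Lambda$ is a sum of elements of $A$. Following \cite{Zha11}, we choose among these expressions the one whose vector of coefficients is lexicographically least. We regard it as a multiset and call it \emph{the factorization} of $w$. Its cardinality is the \emph{length} of $w$. A summand of an element of $\Ap$ lies in $\Ap$, and the lexicographic order is invariant under translation. Therefore every submultiset of the factorization of $w$ is the factorization of an element of $\Lambda$.

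\begin{defn}
An \emph{edge} is a pair $(u,a) \in \Lambda \times A$ such that $u + a \in \Lambda$ and the factorization of $u+a$ is obtained from that of $u$ by adding $a$. We say that it \emph{ends} in $u+a$. The set of edges is denoted by $G$, and $\deg(u)$ is the number of edges with first entry $u$.
\end{defn}

The first entry of an edge lies in $U$, since $a > m$. If $s$ edges end in $w$, then the factorization of $w$ contains $s$ different generators, so $2^s \leq |\Lambda|$. Thus at most $\log_2 m$ edges end in any given element.

For an edge $(u,a)$ let $u_a = u + ja$, where $j \geq 1$ is minimal such that $(u + ja, a)$ is not an edge. We define
\[
g(u,a) = \frac{u_a - u}{m} - F(u), \qquad \Delta = \sum_{u \in U} F(u)\bigl(d - \deg(u)\bigr).
\]
Since $u_a < c+m$ and $F \geq 1$ on $U$, we have
\begin{equation}\label{eq:basic}
g(u,a) < 1, \qquad 0 \leq d|U| - |G| \leq \Delta.
\end{equation}
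The next lemma is Zhai's summation along lines from \cite{Zha11}, with the error terms retained.

\begin{lem}\label{lem:sum}
We have
\[
E(S) \geq \Delta + \frac{m-1}{2} - r - \sum_{(u,a) \in G} g(u,a).
\]
\begin{proof}
Fix $a \in A$. The edges with second entry $a$ partition $\Lambda$ into chains $v, v+a, \ldots, v + la$, where the factorization of $v + ia$ contains $a$ exactly $i$ times. The sum of $u_a - u$ over the edges of this chain is $(1 + \dots + l)a$. This is also the total contribution of $a$ to the factorizations in the chain. Summing over all chains and all $a$ gives $\sum_G (u_a - u) = \sum_{w \in \Lambda} w$.

The numbers $w + mF(w)$ for $w \in \Ap$ are exactly $c, \ldots, c+m-1$, and each of the $r$ elements of $\Ap \setminus \Lambda$ is smaller than $(q+1)m$. Hence
\[
\frac{1}{m} \sum_{w \in \Lambda} w \geq c + \frac{m-1}{2} - n - (q+1)r.
\]
Subtracting $\sum_G F(u) = dn - \Delta$ and using $k = d+1$ proves the claim.
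\end{proof}
\end{lem}

We need two classical inequalities. We write $jB$ for the $j$-fold sumset of $B$.

\begin{thm}[Loomis--Whitney, \cite{LW49}]\label{thm:LW}
Let $j \geq 2$, let $\Omega \subset \Z^j$ be finite, and let $\pi_i$ be the projection that omits the $i$-th coordinate. Then $|\Omega|^{j-1} \leq \prod_{i=1}^j |\pi_i(\Omega)|$.
\end{thm}

\begin{thm}[Pl\"unnecke, see {\cite[Theorem 1.1]{Pet12}}]\label{thm:Pl}
Let $V$ and $B$ be non-empty finite subsets of an abelian group with $|V + B| \leq \alpha |V|$, and let $j \geq 1$. Then there is a non-empty $X \subset V$ with $|X + jB| \leq \alpha^j |X|$.
\end{thm}

The first plays the role that Macaulay's theorem has in \cite{Eli18}. We use the second in the following standard form for large subsets, compare \cite{Ruz09}.

\begin{cor}\label{cor:Pl}
Let $V$ and $B$ be non-empty finite subsets of an abelian group with $|V + B| \leq N$. For $\eta > 0$ and $j \geq 1$ there is $V' \subset V$ with $|V \setminus V'| \leq \eta N$ and $|V' + jB| \leq \eta^{-j} N$.
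\begin{proof}
As long as more than $\eta N$ elements of $V$ remain, apply Theorem \ref{thm:Pl} to them with $\alpha = \eta^{-1}$ and remove the resulting set $X$. The union $V'$ of the removed sets satisfies $|V' + jB| \leq \eta^{-j}|V'|$, and $|V'| \leq |V + B| \leq N$.
\end{proof}
\end{cor}

\section{Lower Bound}

This section is devoted to the following inequality and its consequences in fixed depth.

\begin{thm}\label{thm:main}
For every $\gamma \in (1, 3/2)$ there is an integer $m_0$ with the following property. If $S$ is a numerical semigroup with $m \geq m_0$, $k \geq 2$ and $\log m \leq (\log k)^{\gamma}$, then
\[
E(S) \geq \frac{m}{50} - \left( 2\, \frac{\log m}{\log k} + 6 \right) r.
\]
\end{thm}

For an integer $h \geq 1$ let $\FF = \FF_h$ be the set of all $w \in \Lambda$ with $w \geq c$ whose factorization has length $h$ and no repetition. We denote its terms by
\[
a_1(w) < \dots < a_h(w).
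\]
The proof of the theorem rests on the next statement.

\begin{prop}\label{prop:small}
Let $K \geq 1$ satisfy $d|U| \leq Km$. Let $1 \leq j \leq h$, $y \in \Z$ and $\beta > 0$. Assume that there is a subset $\HH \subset \FF$ with $|\HH| \geq 3\beta m$ such that
\[
w - a_j(w) < c - y \quad \text{for all } w \in \HH.
\]
Then the number of $w \in \FF$ with $a_j(w) \leq y$ is at most $\beta^{-1} (K/\beta)^{h(h+1)} d^{h-1}$.
\begin{proof}
Let $V = \{u \in U : u < c - y\}$ and $B = \{a \in A : a \leq y\}$. We can assume that $B$ is non-empty. The hypothesis gives $w - a_i(w) \in V$ for all $w \in \HH$ and all $i \geq j$.

From now on we identify $\Ap$ with $\Z/m\Z$ and form all sumsets in this group. As integers, an element of $V$ and an element of $B$ add up to an element of $L$. Therefore $|V + B| \leq |U|$. Set $\eta = \beta/K < 1$. By Corollary \ref{cor:Pl} there is $V' \subset V$ such that $T = V' + jB$ satisfies
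\[
|V \setminus V'| \leq \eta |U|, \qquad |T| \leq \eta^{-h} |U|.
\]
Let $\HH'$ be the set of $w \in \HH$ with $w - a_i(w) \in V'$ for all $i \geq j$. Every other element of $\HH$ lies in $(V \setminus V') + A$, and this set has at most $\eta d |U| \leq \beta m$ elements. Hence $|\HH'| \geq 2\beta m$.

For $x \in \Z/m\Z$ let $\nu(x)$ be the number of $a \in A$ with $x - a \in T$, and set $R = \eta^{-h-1}$. We have $\sum_x \nu(x) = d|T| \leq \eta^{-h} K m$, so at most $\beta m$ classes satisfy $\nu(x) > R$. For fixed $b \in jB$ the classes $w + b$ with $w \in \HH'$ are distinct. It follows that there are at least $\beta m |jB|$ pairs $(w,b) \in \HH' \times jB$ with $\nu(w+b) \leq R$.

Such a pair is determined by $x = w + b$ and the generators $a_1(w), \ldots, a_h(w)$. For $i \geq j$ we have
\[
x - a_i(w) = (w - a_i(w)) + b \in T.
\]
Once $x$ is fixed, there are thus at most $R$ choices for each $a_i(w)$ with $i \geq j$, and at most $d$ choices for each of the others. We obtain $\beta m |jB| \leq m R^h d^{j-1}$, that is,
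\[
|jB| \leq \beta^{-1} R^h d^{j-1}.
\]
Finally, an element $w \in \FF$ with $a_j(w) \leq y$ is determined by the class of $a_1(w) + \dots + a_j(w)$, which lies in $jB$, together with its other $h - j$ terms. So there are at most $|jB| d^{h-j}$ of them.
\end{proof}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that there is a sequence of counterexamples with $m \to \infty$. All asymptotic notation refers to this sequence. We have $d \to \infty$ and $E(S) \leq m$. Let $h \geq 1$ be an integer closest to $\log m/\log d$, so that
\[
d^{h - 1/2} \leq m \leq d^{h + 1/2}.
\]
Then $h = O((\log d)^{\gamma - 1})$. Since $\gamma < 3/2$, this gives
\begin{equation}\label{eq:growth}
\log m = d^{o(1)}, \qquad (2h)^{h^2} = d^{o(1)}, \qquad (\log m)^2 = o\bigl(d^{1/(2h+2)}\bigr).
\end{equation}
Note also that $h = O(\log m)$.

\medskip
\noindent\emph{Step 1. We have}
\begin{equation}\label{eq:step1}
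|\Lambda \setminus \FF| = o(m/\log m), \qquad |G| = h|\FF| + o(m), \qquad d|U| \leq 5hm \text{ \emph{ for large} } m.
\end{equation}

Lemma \ref{lem:sum} and \eqref{eq:basic} give $\Delta \leq |G| + 2m$ and therefore
\begin{equation}\label{eq:U}
d|U| \leq 2|G| + 2m = O(m \log m).
\end{equation}
Let $\Lambda_j$ be the set of elements of length $j$. For $j \geq 2$ write their factorizations as non-decreasing $j$-tuples. Omitting a coordinate yields the factorization of an element of $U \cap \Lambda_{j-1}$. Theorem \ref{thm:LW} gives $|\Lambda_j|^{j-1} \leq |U \cap \Lambda_{j-1}|^j$, and so $|\Lambda_j| \leq m^{1/j} |U \cap \Lambda_{j-1}|$. Hence
\[
\sum_{j > h} |\Lambda_j| \leq m^{1/(h+1)} |U| \leq d^{1 - 1/(2h+2)} |U| = o(m/\log m)
\]
by \eqref{eq:growth} and \eqref{eq:U}. The number of elements that have length less than $h$, or length $h$ and a repeated term, is at most $3d^{h-1} \leq 3m d^{-1/2}$. All remaining elements of $\Lambda \setminus \FF$ lie in $U$. This proves the first claim. The second follows because exactly $h$ edges end in each element of $\FF$ and at most $\log_2 m$ end in any other element. The third is then a consequence of \eqref{eq:U}.

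Since $\FF \subset [c, c+m)$ and $|\Lambda| = m - r$, we also record that all but $r + o(m/\log m)$ of the integers in $[c, c+m)$ belong to $\FF$.

\medskip
\noindent\emph{Step 2. We have}
\begin{equation}\label{eq:step2}
\sum_{(u,a) \in G} g(u,a) \leq \frac{m-1}{2} + 2hr + o(m).
\end{equation}

If $r > m/2$, then $|\FF| < r$ and the sum is at most $|G| \leq hr + o(m)$. So assume $r \leq m/2$. Fix $\varepsilon \in (0, 1/4)$ and define
\[
D = r + \lceil \varepsilon m/h \rceil, \qquad \FF_0 = \{w \in \FF : w < c + D\}.
\]
For large $m$ we have $D \leq m$, and Step 1 gives $|\FF_0| \geq \varepsilon m/(2h)$.

For $1 \leq j \leq h$ let $z_j$ be the largest integer for which the set $\HH_j = \{w \in \FF_0 : a_j(w) \geq z_j\}$ has at least $|\FF_0|/h$ elements. For each $j$, fewer than $|\FF_0|/h$ elements of $\FF_0$ satisfy $a_j(w) > z_j$. So some $w \in \FF_0$ has $a_j(w) \leq z_j$ for all $j$, and therefore $\sum_j z_j \geq w \geq c$. The integers $y_j = z_j - D$ thus satisfy
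\begin{equation}\label{eq:y}
y_1 + \dots + y_h \geq c - hD.
\end{equation}
For $w \in \HH_j$ we have $w - a_j(w) < c + D - z_j = c - y_j$. Hence Proposition \ref{prop:small} applies with $y = y_j$, $K = 5h$ and $\beta = \varepsilon/(6h^2)$. Call $w \in \FF$ \emph{good} if $a_j(w) > y_j$ for all $j$. By \eqref{eq:growth}, the number of elements of $\FF$ that are not good is at most
\[
d^{h - 1 + o(1)} \leq m\, d^{-1/2 + o(1)} = o(m/\log m).
\]
Since $g < 1$, the edges that do not end in a good element contribute at most $o(m)$ to the sum in \eqref{eq:step2}.

For $0 \leq t < m$ define
\[
\Gamma(t) = \frac{t}{m} + \sum_{j=1}^h \left( \frac{y_j}{m} - \left\lceil \frac{y_j - t}{m} \right\rceil \right).
\]
We have $\Gamma(t) > -h$. Hermite's identity $\sum_{t=0}^{m-1} \lceil (y-t)/m \rceil = y$ for $y \in \Z$ shows that $\sum_{t=0}^{m-1} \Gamma(t) = (m-1)/2$.

Let $w = c+t$ be good. Every edge $(u,a)$ that ends in $w$ has $u_a = w$, because $w \notin U$. By \eqref{eq:y}, the sum of $g$ over these edges is
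\[
\frac{c+t}{m} - \sum_{j=1}^h \left\lceil \frac{a_j(w) - t}{m} \right\rceil \leq \frac{c+t}{m} - \sum_{j=1}^h \left\lceil \frac{y_j - t}{m} \right\rceil \leq \Gamma(t) + \frac{hD}{m}.
\]
There are $r + o(m/\log m)$ values of $t$ for which $c+t$ is not a good element of $\FF$. Summing over the other values gives
\[
\sum_{(u,a) \in G} g(u,a) \leq \frac{m-1}{2} + hr + hD + o(m) = \frac{m-1}{2} + 2hr + \varepsilon m + o(m).
\]
As $\varepsilon$ was arbitrary, \eqref{eq:step2} follows.

\medskip
\noindent\emph{Step 3. We have}
\begin{equation}\label{eq:step3}
\Delta \geq \frac{m}{40} - 3r - o(m).
\end{equation}

Since $\Delta \geq 0$, we can again assume $r \leq m/2$. Then $\FF$ is non-empty for large $m$. This forces $h \geq 2$, because all elements of $A$ are smaller than $c$.

Let $\Omega \subset A^h$ be the set of all orderings of the factorizations of elements of $\FF$. Then $|\Omega| = h!\,|\FF|$, and we set $p = |\Omega|/d^h$. By \eqref{eq:basic} and \eqref{eq:step1} we have $d|U| \leq h|\FF| + \Delta'$ for a non-negative number $\Delta' = \Delta + o(m)$. Each projection of $\Omega$ consists of orderings of factorizations of elements of $U$, so its size is at most
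\[
(h-1)!\,|U| \leq \frac{|\Omega|}{d} \left( 1 + \frac{\Delta'}{h|\FF|} \right).
\]
Theorem \ref{thm:LW} yields $p \geq \exp(-\Delta'/|\FF|)$, and therefore
\begin{equation}\label{eq:p}
\Delta' \geq (1-p)|\FF|.
\end{equation}

We bound $p$ with exponential sums, in the spirit of Moser's work on additive bases \cite{Mos60}. Let $X$ be uniformly distributed on $A$ and let $\varphi(\xi) = \mathbb{E}\exp(i\xi X/m)$. Set
\[
\sigma = 1 - |\FF|/m, \qquad \delta = 1 - p + 2\sigma.
\]
The law of the sum of $h$ independent copies of $X$ is $p$ times the uniform law on $\FF$ plus a positive measure of mass $1-p$. The averages of a function of modulus one over $\FF$ and over $\{c, \ldots, c+m-1\}$ differ by at most $2\sigma$. For the function $\exp(i\xi x/m)$ the second average vanishes if $\xi = 2\pi$, and it has modulus $1/(m \sin(\pi/2m)) \geq 2/\pi$ if $\xi = \pi$. Hence
\[
|\varphi(2\pi)|^h \leq \delta, \qquad |\varphi(\pi)|^h \geq \frac{2p}{\pi} - 2\sigma - (1-p) \geq \frac{2}{\pi} - 2\delta.
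\]
Choose $\theta$ with $|\varphi(\pi)| = \mathbb{E}\cos(\pi X/m - \theta)$. Then
\[
|\varphi(\pi)|^2 \leq \mathbb{E}\cos^2(\pi X/m - \theta) \leq \frac{1 + |\varphi(2\pi)|}{2}.
\]
The function $x^{h/2}$ is convex on $[0,1]$ since $h \geq 2$. We conclude
\[
\frac{2}{\pi} - 2\delta \leq \frac{1 + |\varphi(2\pi)|^{h/2}}{2} \leq \frac{1 + \sqrt{\delta}}{2}.
\]
If $\delta \leq 1/40$, the left side exceeds $0.586$ and the right side is less than $0.58$. Thus $\delta > 1/40$, and \eqref{eq:p} gives
\[
\Delta' \geq \left( \frac{1}{40} - 2\sigma \right)(1 - \sigma) m \geq \frac{m}{40} - 3\sigma m.
\]
This proves \eqref{eq:step3}, because $\sigma m = r + o(m)$.

\medskip
Inserting \eqref{eq:step2} and \eqref{eq:step3} into Lemma \ref{lem:sum} gives
\[
E(S) \geq \frac{m}{40} - (2h+4)r - o(m).
\]
For large $m$ we have $h \leq \log m/\log d + 1/2 \leq \log m/\log k + 1$. So the members of our sequence eventually satisfy the inequality of the theorem, a contradiction.
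\end{proof}

Since $n - q \geq k - 1$, the theorem implies Wilf's inequality for large $m$ in its range. That consequence is already contained in \cite{Svo26}. In the other direction, Wilf's inequality only gives $E(S) \geq -r(n-q)$.

\begin{cor}\label{cor:depth}
Fix an integer $q \geq 1$.
\begin{enumerate}
\item All but finitely many numerical semigroups of depth $q$ satisfy $E(S) \geq m/50 - (2q+7)r$.
\item There is $C_q > 0$ such that every numerical semigroup of depth $q$ satisfies $E(S) \geq -C_q e$.
\item There is $\kappa_q > 0$ such that every numerical semigroup of depth $q$ with $E(S) \leq 0$ satisfies $e \geq \kappa_q m$.
\end{enumerate}
\begin{proof}
There are only finitely many semigroups of depth $q$ and given multiplicity, so for (1) we can assume that $m$ is large. If $r \geq m/2$, then
\[
E(S) \geq qr - c \geq q(r - m) \geq -qr \geq \frac{m}{50} - (2q+7)r.
\]
Let $r < m/2$. Each of the $m - r$ integers in $[c, c+m)$ that are not minimal generators is smaller than $(q+1)m$. It is therefore a sum of at most $q$ minimal generators, all of which are below $c$. This gives $m < 2(k+1)^q$. For large $m$ we obtain $k \geq 2$ and
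\[
\log m \leq (q + 1/2) \log k \leq (\log k)^{5/4},
\]
so (1) follows from Theorem \ref{thm:main}. Since $r \leq e$, parts (2) and (3) follow from (1) after adjusting the constants for the finitely many exceptions.
\end{proof}
\end{cor}

\section{Examples}

We show that the linear bound in Corollary \ref{cor:depth} has the correct order. The idea of building near-misses from sets with distinct $h$-fold sums is due to Eliahou and Fromentin, who treated depth $4$ in \cite{EF19}. We use the theorem of Bose and Chowla \cite{BC62}: for $h \geq 2$ and every prime $N$ there are integers $0 \leq b_1 < \dots < b_N < N^h$ such that different multisets of $h$ of them have different sums.

\begin{prop}
For every $q \geq 4$ there is $c_q > 0$ such that infinitely many numerical semigroups of depth $q$ satisfy $E(S) \leq -c_q m \leq -c_q e$.
\begin{proof}
Let $h = q - 1 \geq 3$ and choose $b_1, \ldots, b_N$ as above. Define
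\[
M = 2hN^h, \qquad m = (h-1)M, \qquad c = qm = (h^2 - 1)M, \qquad a_i = hM + b_i.
\]
Let $S$ be the union of $c + \N$ with the monoid generated by $m, a_1, \ldots, a_N$. Its multiplicity is $m$. An element of $S$ below $c$ involves at most $h-1$ of the $a_i$, counted with repetition, so its remainder modulo $M$ is less than $M/2$. Hence $c - 1 \notin S$, and $S$ has conductor $c$ and depth $q$. Since $m < a_i < 2m$, we have $k = N+1$.

A sum of $m$ and $h-1$ of the $a_i$ is at least $c$. Therefore $n \leq N^{h-1}/(h-1)! + O(N^{h-2})$. The sums of $h$ of the $a_i$ are distinct, are not minimal generators, and lie in $[h^2M, (h^2+1)M) \subset [c, c+m)$. So $m - r \geq N^h/h!$. We obtain
\[
E(S) = kn - q(m-r) \leq \frac{N^h}{(h-1)!} - (h+1)\frac{N^h}{h!} + O(N^{h-1}) = -\frac{N^h}{h!} + O(N^{h-1}).
\]
Since $e \leq m \leq 2h^2N^h$, the claim holds for all large primes $N$ with $c_q = 1/(4h^2\, h!)$.
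\end{proof}
\end{prop}

\end{document}
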